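\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\q{{\mathbf q}}
\def\cX{{\check X}}
\def\cPhi{{\check \Phi}}
\def\calpha{{\check\alpha}}
\def\cbeta{{\check\beta}}
\def\comega{{\check\omega}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cZ{{\mathcal Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The center of the generic affine Hecke algebra]{A short computation of the center of the generic affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cautis and Ollivier which identifies the Weyl group invariants in the Rees algebra of a coweight lattice $\cX$, and hence the center of the generic affine Hecke algebra, with $R[\q][\cX^+]$. The isomorphism is defined by one product formula inside $R[\q][\cX]$ and is checked by taking leading terms for one linear form. The argument treats all root data and all base rings at once, without enlarging the lattice or reducing to the adjoint case.
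\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generic affine Hecke algebra $\cH_\q$ of a root datum $(X,\cX,\Phi,\cPhi)$ is defined over a polynomial ring $R[\q]$, so its parameter can be either inverted or set to zero. When $\q$ is inverted, a theorem of Bernstein describes the center as the invariants of the finite Weyl group $W_0$ in $R[\q^{\pm1}][\cX]$ (see \cite[Prop. 3.11]{Lu}). Vign\'eras \cite{VigI,VigII} described the center $\cZ_\q$ over $R[\q]$ itself. Cautis and Ollivier \cite{CO} rewrote her answer as $R[\cC(\cX)]^{W_0}$, where $\cC(\cX)\subset\cX\oplus\Z$ is the cone lying above the graph of the length function $\ell$. Their main theorem \cite[Thm. 3.1]{CO} is an isomorphism of $R[\q]$-algebras
\begin{equation}\label{eq:intro}
R[\cC(\cX)]^{W_0}\cong R[\q][\cX^+],
\end{equation}
where $\cX^+$ is the monoid of dominant coweights.

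Results of this kind begin with the theorem that the invariants in the group algebra of a weight lattice are polynomials in the fundamental orbit sums \cite[VI, 3.4, Thm. 1]{Bou}. The extension to other lattices is implicit in work of Farkas \cite{Fa} and was made explicit by Lorenz \cite{Lo1}, \cite[Thm. 6.1.1]{Lo2}. Crowley, Gong and Simpson \cite[Thm. 1.2]{CGS} extended it further to all stable saturated affine semigroups. Applied to $\cC(\cX)$, their result also gives \eqref{eq:intro}, and theirs is the simplest earlier proof known to us.

The proofs in \cite{Lo1,CGS,CO} all have two stages. They first establish an isomorphism for a larger group than $\cX$, whose dominant monoid is free modulo units, and then show that it restricts correctly. In \cite{CO} the first stage counts pairs of coweights in a common chamber by means of their stabilizers, and the second uses an averaging projection and reduction modulo the coroot lattice. In \cite{CGS} the first stage is an induction over the dominance order, and the second uses the description of that order by convex hulls of orbits, followed by another argument with maximal terms.

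Our proof (Section \ref{sec:proof}) has a single stage and uses none of these tools. It rests on two observations. First, a fundamental orbit sum divided by its leading monomial is an element $u_\alpha$ of $R[\cX]$, even when the fundamental coweight is not in $\cX$. It is not invariant, but in
\[
f_\lambda=e^\lambda\prod_{\alpha\text{ simple}}u_\alpha^{\la\alpha,\lambda\ra}\qquad(\lambda\in\cX^+)
\]
its failure to be invariant cancels that of $e^\lambda$. Thus $\lambda\mapsto f_\lambda$ is a multiplicative family of invariants, defined in the right ring from the start. Second, an invariant is determined by its dominant terms, and on these $\ell$ is linear. So a single leading term computation shows both that $\q^{\ell(\lambda)}f_\lambda$ lies in $R[\cC(\cX)]$ and that these elements form a basis of its invariants over $R[\q]$.

What we contribute is this shorter verification. The resulting map is the one used in \cite{Lo1,CGS,CO} (Remark \ref{rem:same}). Comparing products of fundamental invariants with orbit sums by their leading terms is the method of \cite{Bou}, and goes back to the classical theorem on symmetric polynomials. Orbit sums written as a fractional monomial times a Laurent polynomial already appear in the worked examples of \cite{Lo1}.

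In Section \ref{sec:toric}, which is not needed for \eqref{eq:intro}, we show that one more paragraph gives the result of \cite{CGS} for arbitrary cones.

\section{Notation and setup}

\subsection{Based root systems}\label{sec:roots}

Throughout, $R$ is any commutative ring and $(X,\cX,\Phi,\cPhi)$ is a reduced root datum with pairing $\la-,-\ra$, simple roots $\Pi$ and positive roots $\Phi^+$. The Weyl group $W_0$ acts on $\cX_\R=\cX\otimes\R$ through the reflections $s_\alpha(v)=v-\la\alpha,v\ra\calpha$, and dually on $X_\R$. A point $v\in\cX_\R$ is dominant if $\la\alpha,v\ra\ge0$ for all $\alpha\in\Pi$.

We use only the following basic facts \cite[VI, 1.5--1.6]{Bou}. The set $\Pi$ is linearly independent, and each positive root is a sum of simple roots. The group $W_0$ is finite and is generated by the simple reflections. For $\alpha\in\Pi$, the reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$. For each $w\ne1$ there is an $\alpha\in\Pi$ such that $w\alpha$ is negative and $ws_\alpha$ is shorter than $w$ as a word in the simple reflections.

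\subsection{The length function}

For $v\in\cX_\R$ put
\[
\ell(v)=\sum_{\alpha\in\Phi^+}|\la\alpha,v\ra|,\qquad h(v)=\sum_{\alpha\in\Phi^+}\la\alpha,v\ra .
\]
The length $\ell$ is $W_0$-invariant and subadditive, and takes values in $\Z_{\ge0}$ on $\cX$. The form $h$ is linear and agrees with $\ell$ at dominant points. For $\alpha\in\Pi$ we have $h(\calpha)=2$, because $s_\alpha$ lowers the sum of the positive roots by $2\alpha$.

\subsection{Cones}

The group $W_0$ acts on the monoid
\[
\cC(\cX)=\{(x,k)\in\cX\oplus\Z:\ k\ge\ell(x)\}
\]
through the first coordinate. We write $e^x$ for the element of $R[\cX]$ attached to $x\in\cX$, and $\q^ke^x$ for the element of $R[\cC(\cX)]$ attached to $(x,k)$. In this way $R[\cC(\cX)]$ is the $R[\q]$-subalgebra of $R[\q][\cX]$ with $R$-basis $\{\q^ke^x:k\ge\ell(x)\}$, that is, the Rees algebra of the length filtration. The \emph{exponents} of an element of $R[\cX]$ are the $x$ for which $e^x$ has a nonzero coefficient.

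\subsection{Generic Hecke algebras}\label{sec:hecke}

This subsection is used only for Corollary \ref{cor:center}. Let $\cH_\q$ be the Hecke algebra of $W_0\ltimes\cX$ over $R[\q]$, with quadratic relations $(T_s-\q^2)(T_s+1)=0$. The Bernstein elements $\theta_x$ define an embedding $e^x\mapsto\theta_x$ of $R[\q^{\pm1}][\cX]$ into $\cH_\q[\q^{-1}]$ \cite[3.3--3.4]{Lu}. The elements $E_x=\q^{\ell(x)}\theta_x$ lie in $\cH_\q$ \cite[Thm. 2.7, Cor. 2.8]{VigI}. If $\cA_\q$ is their $R[\q]$-span, with the action $w(E_x)=E_{wx}$, then the center of $\cH_\q$ is $\cZ_\q=\cA_\q^{W_0}$ \cite[Thm. 1.2]{VigII}. As noted in \cite[\S2.4]{CO}, the embedding above carries $R[\cC(\cX)]$ onto $\cA_\q$, so that $\cZ_\q\cong R[\cC(\cX)]^{W_0}$.

\section{The center of $\cH_\q$}

We now prove \eqref{eq:intro}.

\begin{theorem}\label{thm:main}
The $R[\q]$-algebras $R[\q][\cX^+]$ and $R[\cC(\cX)]^{W_0}$ are isomorphic.
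\end{theorem}

The proof also shows that $R[\cX^+]\cong R[\cX]^{W_0}$. Together with Section \ref{sec:hecke}, this recovers \cite[Cor. 3.2]{CO}.

\begin{corollary}\label{cor:center}
As $R[\q]$-algebras, $\cZ_\q\cong R[\q][\cX^+]\cong R[\q][\cX]^{W_0}$.
\end{corollary}

\subsection{Orbits}

The one lemma we need is the textbook fact that the dominant chamber is a fundamental domain \cite[1.12]{Hu}. We include the standard proof.

\begin{lemma}\label{lem:orbit}
A $W_0$-orbit in $\cX_\R$ has a unique dominant point, and $h$ is strictly smaller at all its other points.
\end{lemma}

\begin{proof}
For $\alpha\in\Pi$ we have $h(s_\alpha v)=h(v)-\la\alpha,v\ra h(\calpha)$ with $h(\calpha)>0$. So every point at which $h$ is maximal on the orbit is dominant, and it remains to prove uniqueness. Suppose that $v$ and $wv$ are dominant, with $w\neq1$. Choose $\alpha\in\Pi$ with $w\alpha$ negative and $ws_\alpha$ shorter than $w$. Then $0\le\la\alpha,v\ra=\la w\alpha,wv\ra\le0$, so $s_\alpha v=v$. By induction on the length of $w$ we get $wv=ws_\alpha v=v$.
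\end{proof}

Hence the orbit sums $z_\lambda=\sum_{x\in W_0\lambda}e^x$, for $\lambda\in\cX^+$, form a basis of $R[\cX]^{W_0}$. Let $F^k$ be the span of those with $\ell(\lambda)\le k$, so that $F^{-1}=0$. Since $\ell$ is constant on orbits,
\begin{equation}\label{eq:graded}
R[\cC(\cX)]^{W_0}=\bigoplus_{k\ge0}\q^kF^k .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For each $\alpha\in\Pi$ choose $\comega_\alpha\in\cX_\R$ with $\la\beta,\comega_\alpha\ra=\delta_{\alpha\beta}$ for all $\beta\in\Pi$. Roots take integer values on the coset $\comega_\alpha+\cX$, so reflections preserve this coset. We may therefore define, in $R[\cX]$,
\begin{equation}\label{eq:f}
u_\alpha=\sum_{v\in W_0\comega_\alpha}e^{v-\comega_\alpha},
\qquad\qquad
f_\lambda=e^\lambda\prod_{\alpha\in\Pi}u_\alpha^{\la\alpha,\lambda\ra}\quad(\lambda\in\cX^+).
\end{equation}
Clearly $f_0=1$ and $f_{\lambda+\mu}=f_\lambda f_\mu$. As $\ell$ is additive on $\cX^+$, we get a map of $R[\q]$-algebras
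\[
\phi:R[\q][\cX^+]\longrightarrow R[\q][\cX],\qquad e^\lambda\longmapsto\q^{\ell(\lambda)}f_\lambda .
\]
We show that $\phi$ is an isomorphism onto \eqref{eq:graded}.

For $\beta\in\Pi$, the reflection $s_\beta$ permutes the orbit $W_0\comega_\alpha$, so
\[
s_\beta(u_\alpha)=e^{\comega_\alpha-s_\beta\comega_\alpha}\,u_\alpha=e^{\delta_{\alpha\beta}\cbeta}\,u_\alpha .
\]
Thus $s_\beta$ multiplies the product over $\Pi$ in \eqref{eq:f} by $e^{\la\beta,\lambda\ra\cbeta}$. It multiplies $e^\lambda$ by $e^{-\la\beta,\lambda\ra\cbeta}$. Hence $f_\lambda$ is $W_0$-invariant.

By Lemma \ref{lem:orbit}, each $u_\alpha$ is $1$ plus terms $e^x$ with $h(x)<0$. Since $h$ is linear, $f_\lambda$ is $e^\lambda$ plus terms $e^x$ with $h(x)<h(\lambda)$. For dominant $\mu$, the coefficient of $z_\mu$ in $f_\lambda$ is that of $e^\mu$, and $h(\mu)=\ell(\mu)$. Therefore
\begin{equation}\label{eq:lead}
f_\lambda\in z_\lambda+F^{\ell(\lambda)-1}.
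\end{equation}
By induction on $k$, the $f_\lambda$ with $\ell(\lambda)\le k$ form an $R$-basis of $F^k$. So $\phi$ takes the $R$-basis $\{\q^je^\lambda\}$ of $R[\q][\cX^+]$, indexed by $j\ge0$ and $\lambda\in\cX^+$, to an $R$-basis $\{\q^{j+\ell(\lambda)}f_\lambda\}$ of \eqref{eq:graded}. \qed

\begin{remark}
Taking the union over $k$, the $f_\lambda$ form a basis of $R[\cX]^{W_0}$. This gives the isomorphism $R[\cX^+]\cong R[\cX]^{W_0}$ used in Corollary \ref{cor:center}.
\end{remark}

\begin{remark}\label{rem:same}
Two choices of $\comega_\alpha$ differ by a $W_0$-fixed vector, so they give the same $u_\alpha$. Choose the $\comega_\alpha$ in the real span of the coroots and put $\lambda_0=\lambda-\sum_\alpha\la\alpha,\lambda\ra\comega_\alpha$. In the group algebra of $\cX_\R$ we then have
\[
f_\lambda=e^{\lambda_0}\prod_{\alpha\in\Pi}\Big(\sum_{v\in W_0\comega_\alpha}e^v\Big)^{\la\alpha,\lambda\ra},
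\]
which is the form taken by the map in \cite{Lo1,CGS,CO}. For example, for $\mathrm{SL}_2$ we have $\cX=\Z\calpha$ and $\comega_\alpha=\calpha/2\notin\cX$, while $u_\alpha=1+e^{-\calpha}$ and $\phi(e^\calpha)=\q^2(e^\calpha+2+e^{-\calpha})$.
\end{remark}

\section{Toric geometry}\label{sec:toric}

Let $C\subset\cX_\R$ be a closed convex cone stable under $W_0$, and put $S=C\cap\cX$ and $S^+=S\cap\cX^+$. When $C$ is rational polyhedral, the next statement is \cite[Thm. 1.2]{CGS}, phrased for root data. It says that the quotient of the affine toric variety of $S$ by $W_0$ is the affine toric variety of $S^+$.

\begin{proposition}
The map $e^\lambda\mapsto f_\lambda$ is an isomorphism of $R$-algebras $R[S^+]\to R[S]^{W_0}$.
\end{proposition}

\begin{proof}
The $z_\lambda$ with $\lambda\in S^+$ form a basis of $R[S]^{W_0}$. By \eqref{eq:lead} and the same induction on length, it suffices to show that $f_\lambda\in R[S]$ for $\lambda\in S^+$. As $C$ is an intersection of closed half-spaces through the origin, we must check that any $\xi\in X_\R$ which is nonpositive on $C$ is nonpositive on the exponents of $f_\lambda$.

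Both sets are $W_0$-stable, so we may replace $\xi$ by a conjugate. By Lemma \ref{lem:orbit} for the dual root datum, we may thus assume that $\la\xi,\calpha\ra\ge0$ for all $\alpha\in\Pi$. The proof of that lemma uses only that $h$ is linear and positive on the simple coroots, so it applies to $\xi+th$ for all $t>0$. Letting $t\to0$ shows that $\xi$ is nonpositive on the exponents of each $u_\alpha$. By \eqref{eq:f}, every exponent $x$ of $f_\lambda$ then satisfies $\la\xi,x\ra\le\la\xi,\lambda\ra\le0$.
\end{proof}

\end{document}
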